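# Recognizing Foldable Two-Row Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** A map is a rectangular grid of squares in which every crease is labeled mountain or valley. It is foldable if it can be collapsed onto one square with every crease folded as labeled. We describe an algorithm that decides whether a $2\times n$ map is foldable in $O(n^{\omega+\varepsilon})$ time, where $\omega<2.372$ is the exponent of matrix multiplication. This improves the $O(n^9)$-time algorithm of Demaine, Liu, and Morgan (2012). We also prove that the problem is equivalent to context-free recognition. It reduces in linear time to membership in one fixed context-free language, and membership in any fixed context-free language reduces to it in $O(n\log n)$ time. The two problems therefore have the same optimal exponent.

## 1 Introduction

Refolding a road map is one of the oldest questions in computational origami. Edmonds asked for the complexity of deciding whether an $m\times n$ grid of squares can be folded flat when the direction of every crease is prescribed [2, 6]. A map with one row can always be folded, so the first nontrivial case has two rows. We determine the complexity of this case, up to a logarithmic factor in the input size, in terms of a classical problem.

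More precisely, a folded state of a map is a stacking order of its squares in which every crease bends in its prescribed direction and no two creases pass through each other. Local conditions do not decide whether such an order exists: there are $2\times5$ maps that fold around each vertex but do not fold as a whole. The first polynomial-time algorithm for two rows, due to Demaine, Liu, and Morgan, appears in Morgan's thesis [12]. It runs in $O(n^9)$ time, and we know of no better bound.

We show that folding two-row maps is the same problem as parsing. In one direction, we translate a map in linear time into a word that belongs to a fixed context-free language if and only if the map is foldable. Textbook parsing then takes $O(n^3)$ time, and Valiant's algorithm [18] takes $O(n^{\omega+\varepsilon})$ time for any $\varepsilon>0$. In the other direction, for any fixed context-free language, we translate a word of length $n$ into a map with $O(n\log n)$ columns that is foldable if and only if the word is in the language. Thus any smaller exponent for map folding would improve Valiant's algorithm for every grammar. Neither reduction uses a complexity hypothesis.

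Both reductions rest on a characterization of foldable maps by noncrossing chords on a lattice walk. Section 2 states this characterization and reviews earlier work. Sections 3 and 4 give the two reductions. Sections 5 and 6 prove the two directions of the characterization. We defer one routine construction to Appendix A, and list open problems in Appendix B.

## 2 Background

### 2.1 Maps and Folded States

A **$2\times n$ map** has squares $a_1,\dots,a_n$ in one row and $b_1,\dots,b_n$ in the other. The pair $\{a_i,b_i\}$ is **column** $i$. When the map is collapsed onto one square, its creases land on three sides of that square:

- the *spine* creases $a_ib_i$;
- the *right* creases $a_ia_{i+1}$ and $b_ib_{i+1}$ with $i$ odd;
- the *left* creases $a_ia_{i+1}$ and $b_ib_{i+1}$ with $i$ even.

We keep $a_1$ face up. The squares then face up and down in a checkerboard pattern, so the label of a crease specifies exactly which of its two squares is lower. A **folded state** is a linear order of the squares that obeys these specifications, in which no two creases on the same side interleave. A map is **foldable** if it has a folded state. This is the standard model [6, 13].

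We picture a folded state by its **cross-section**. Draw each square as a horizontal segment whose height is its rank, and draw each left or right crease as a vertical *arc* on that side. The two rows become disjoint simple paths $a$ and $b$, directed by increasing index. Each column spans an interval of heights, and any two of these intervals are nested or disjoint.

Let $\alpha_i=+1$ if $a$ makes a left U-turn between columns $i$ and $i+1$, and $\alpha_i=-1$ otherwise. Define $\beta_i$ likewise for $b$. The labels determine these signs. The four squares around an interior vertex must be stacked in their cyclic order around that vertex, from some starting point and in some direction. There are consequently two kinds of junction between consecutive columns.

- At a **bend**, $\alpha_i=\beta_i$. The two intervals are disjoint, the two arcs are nested, and $b$ stays on the same side of the directed path $a$.
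- At a **cuff**, $\alpha_i=-\beta_i$. The two intervals are nested, the two arcs are disjoint, and $b$ changes sides.

In particular, the signs and the first spine label determine all other spine labels. We can reject maps that violate this rule in linear time, so we assume from now on that it holds.

### 2.2 Walks and Links

A **walk** is a sequence of points $u_i\in\mathbb Z^2$ in which every step is *up* $(0,1)$, *down* $(0,-1)$, or *horizontal*. Horizontal steps have unit length, except in Section 6, where any integer length is allowed, including zero. We call the first coordinate the **twist** and the second the **level**. A position on an even level is a **roof**, and a position on an odd level is a **floor**. The **rise** of a walk is its total change in level.

A **link** is a pair of positions $i<j$ with $u_j=u_i+(0,1)$. It always joins a roof and a floor, and it *spans* the positions strictly between $i$ and $j$. Links $(i,j)$ and $(i',j')$ *cross* if $i<i'<j<j'$; sharing an endpoint is not a crossing. A **cover** of a walk is a set of noncrossing links that touches every roof.

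The **walk of a map** is $v_1,\dots,v_n$, where $v_1=(0,0)$ if $b_1$ lies to the left of the directed segment $a_1$, $v_1=(0,1)$ otherwise, and
$$v_{i+1}-v_i=\Bigl(\frac{\alpha_i+\beta_i}{2},\ \frac{\alpha_i-\beta_i}{2}\Bigr).\tag{1}$$
Bends give horizontal steps and cuffs give vertical steps. Up to horizontal translation, every walk that starts on level $0$ or $1$ is the walk of exactly one map.

### 2.3 Certificates

The **contour** of a map follows its walk forward, steps down, follows it backward, and steps down again. Formally, it is the infinite walk with
$$u_i=v_i,\qquad u_{2n+1-i}=v_i-(0,1)\qquad(1\le i\le n),$$
and $u_{j+2n}=u_j-(0,2)$ for all $j\in\mathbb Z$.

A **certificate** consists of positions $s_1<\dots<s_k<s_{k+1}=s_1+2n$, with $k\ge1$, together with a cover of each subwalk strictly between consecutive positions. We require $s_1,\dots,s_k$ to be roofs on a common level, and we call them the **free** roofs.

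**Theorem 2.1.** *A $2\times n$ map is foldable if and only if its contour has a certificate.*

For example, consider the $2\times5$ map with walk $(0,0),(1,0),(1,1),(1,2),(0,2)$. The only link at roof $1$ is $(1,6)$, and the only link at roof $5$ is $(0,5)$. These links cross, and each spans the other's roof. Both roofs would therefore have to be free, modulo $10$. But copies of them on a common level are $14$ positions apart, so the map is not foldable.

### 2.4 Earlier Work on Map Folding

Bern and Hayes [3] proved that flat foldability of general crease patterns is NP-hard. Arkin et al. [2] gave a linear-time algorithm for maps when only *simple folds* are allowed. Nishat [13] showed how to verify a given stacking order in linear time, and constructed unfoldable $2\times n$ maps for all $n\ge5$. Fofonov [7] classified the folded states of two-row maps whose labels have period two. Jia and Mitani [10] formulate two-row folding as an order-extension problem; we rely on [7] for this description.

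The closest work is Morgan's thesis [12]. It introduces *ray diagrams*, which are planar pictures of folded two-row maps, and searches for a valid one by dynamic programming. Our certificates encode a normalized kind of ray diagram, and the idea of that picture belongs entirely to [12]. Because we need the precise form of Theorem 2.1, we prove it from scratch and assume no result of the thesis.

## 3 From Folding to Parsing

The definition of a link compares two unbounded coordinates. In this section we show that only one of them needs a counter.

### 3.1 Outlines

Fix a certificate. The **outline** of one of its links $(i,j)$ is the walk from $i$ to $j$ in which each maximal link properly nested in $(i,j)$ is replaced by a single up step. The outline of the *stretch* from $s_t$ to $s_{t+1}$ is defined in the same way.

We **complete** the outline of a link by closing it cyclically with one more up step. We complete the outline of a stretch by adding an up step at each end. A **cap** is a maximal run of roofs that is both entered and left by up steps.

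**Lemma 3.1.** *The completed outline of the last stretch has no cap, and every other completed outline has exactly one. Each cap consists of one or two roofs, and every horizontal step between roofs belongs to a cap. The level of the floors changes only at a cap, where it increases by $2$.*

**Proof.** Every roof of a completed outline is incident to an up step, because it is free or touches a link. So a maximal run of roofs is either a cap with at most two roofs, or a single roof between an up step and a down step, in either order. A cap raises the level of the floors by $2$, and a run of the second kind leaves it unchanged. The completed outline of the last stretch has rise $0$, and all others have rise $2$. ∎

In particular, the levels on any one outline differ by at most $4$.

### 3.2 The Automaton

The **contour word** of a map has one letter for each position $1,\dots,2n$. The letter records whether that position is a roof, and the direction of the next step.

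We describe a nondeterministic pushdown automaton that reads a cyclic shift of the contour word and guesses a certificate with $s_1$ at the first letter. It tracks its displacement from the start of the innermost open link, or from $s_1$ if no link is open. It keeps the change in level in its finite control, rejecting if that value leaves $[-4,4]$. It keeps the change in twist as a signed unary counter on top of the stack.

At each position after the first, the automaton may close some links and then open some links.

- To open a link, it pushes a marker that stores the current change in level, and starts again from displacement $(0,0)$.
- To close a link, it checks that the displacement is $(0,1)$, pops the marker, and resumes with the stored level plus one. The previous counter is now on top of the stack, and its value is still correct.

The first position must be a roof. Any roof where no link is opened or closed is declared free; the automaton checks that no link is open there and that the change in level is $0$. It accepts if no link is open at the end.

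An accepting run describes a certificate. Conversely, Lemma 3.1 implies that every certificate yields an accepting run on the appropriate shift. The set of all cyclic shifts of the words of a context-free language is context-free [11, 15]. Membership in any fixed context-free language can be decided in $O(n^{\omega+\varepsilon})$ time [18]. With Theorem 2.1, we obtain our algorithm.

**Theorem 3.2.** *There is a fixed context-free language that contains the contour word of a $2\times n$ map if and only if the map is foldable. Hence foldability can be decided in $O(n^{\omega+\varepsilon})$ time, for any $\varepsilon>0$.*

The bound of Alman et al. [1] makes this $O(n^{2.372})$. The recently announced bound $\omega\le9/4$ [14] makes it $O(n^{2.25+\varepsilon})$.

## 4 From Parsing to Folding

We reduce context-free recognition to a matching problem on strings, which two-row maps can express directly.

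### 4.1 Tokens

For each *size* $j\ge1$ we define four **tokens**. Each is a walk from $(0,1)$ to $(0,1)$.

- The **peak** $P_j$ moves along level $1$ to twist $j$ and back.
- The **dip** $D_j$ moves along level $1$ to twist $-j$ and back.
- The **opener** $\triangleright_j$ steps down, moves along level $0$ to twist $j$ and back, and steps up.
- The **closer** $\triangleleft_j$ steps up, moves along level $2$ to twist $-j$ and back, and steps down.

The *apex* of a token is its position of extreme twist. A **matching** of a token string pairs each opener with a later peak, and each closer with an earlier dip, of at least the same size. No token may be used twice, and no two pairs may cross. Peaks and dips may remain unused.

**Lemma 4.1.** *Given a string $z$ of tokens of size at most $K$, we can construct in $O(K(|z|+1))$ time a map that is foldable if and only if $z$ has a matching.*

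**Proof.** The walk of the map begins $(-K-2,0),(-K-1,0),(-K-1,1)$ and continues along level $1$ to $(0,1)$. It then follows the tokens $D_{K+1}\,z\,\triangleleft_{K+1}$, and finally moves along level $1$ to $(K+1,1)$. Let $n$ be its number of positions.

Suppose $z$ has a matching, and add the pair $D_{K+1},\triangleleft_{K+1}$. For each pair, link the roofs of the opener or closer, in reverse order, to positions of equal twist in its partner. The remaining roofs among positions $1,\dots,2n$ are $1$, $2$, and the roofs after position $n$. All of them lie on level $0$, and we declare them free. The result is a certificate.

Conversely, suppose the contour has a certificate. Positions $1$ and $n+1$ are roofs on level $0$. Neither belongs to any link, because the positions with the same twist have strictly decreasing levels. After a shift by a multiple of $2n$, both are therefore free. Between them, only levels $0,1,2$ occur, no roof on level $2$ is free, and no link leaves the interval.

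The apex of each closer is thus linked to an earlier floor $t$. The last roof of that closer is linked to a floor $g$ of twist $0$ before the apex, and $g\le t$ because the two links do not cross. So $t$ does not lie on the initial approach to $(0,1)$, and must lie in a sufficiently large dip.

Suppose the apex of a later closer were linked to a floor $t'$ in the same dip. Noncrossing would give $t'\le g\le t$, which is impossible because all twists between $t'$ and $t$ are negative. Distinct closers therefore use distinct dips.

In particular, $\triangleleft_{K+1}$ uses $D_{K+1}$. That link spans $z$, so the roofs of openers are not free, and they are linked to later floors within $z$. The symmetric argument, using the first roof of each opener, shows that the openers use distinct, sufficiently large peaks. The links at the apexes now define a matching of $z$. ∎

### 4.2 Brackets

For a word $w$ over $m$ types of brackets, let $\langle w\rangle$ be the token string obtained by the substitution
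$$[_i\ \mapsto\ D_i\,\triangleright_i,\qquad\qquad ]_i\ \mapsto\ P_i\,\triangleleft_i .$$

**Lemma 4.2.** *The string $\langle w\rangle$ has a matching if and only if $w$ is balanced.*

**Proof.** A balanced word gives a matching directly. Conversely, in a matching there are at least as many peaks as openers, and at least as many dips as closers. So $w$ has equally many left and right brackets, and every token is used. The opener–peak pairs and the dip–closer pairs must then both follow the unique noncrossing pairing of left brackets with later right brackets. If $[_i$ is paired with $]_j$, the size conditions give $i\le j$ and $j\le i$. ∎

Fix a context-free language $L$, and a grammar for its nonempty words in Greibach normal form [8]. Every rule has the form $A\to cB_1\cdots B_k$, with one terminal $c$ followed by $k\ge0$ nonterminals. Let $S$ be the start symbol. As in Greibach's hardest language [9], we express a derivation as a choice of bracket words.

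We use one bracket type for each nonterminal, and two more types $p$ and $q$. Given an input $c_1\cdots c_n$, we write a list of *mandatory* and *optional* words. The list starts with the mandatory word $[_S\,[_p$. Then, for each $i=1,\dots,n$, it contains:

- the optional word $]_p\,]_A\,[_{B_k}\cdots[_{B_1}\,[_q$ for each rule $A\to c_iB_1\cdots B_k$;
- after these, the mandatory word $]_q\,[_p$, or just $]_q$ if $i=n$.

A **selection** is the concatenation, in order, of all mandatory words and some optional words. In a balanced selection, the types $p$ and $q$ force exactly one optional word for each $i$. The other brackets then record the stack of a leftmost derivation. Hence $c_1\cdots c_n\in L$ if and only if some selection is balanced.

### 4.3 Choices

Write $P_*=P_{m+1}$ and $\triangleright_*=\triangleright_{m+1}$. We encode each mandatory word $w$ as $P_*\langle w\rangle\triangleright_*$. We omit $P_*$ for the first word of the list, and $\triangleright_*$ for the last.

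Each optional word $w$ receives its own **name** $X$, which is a string of $\ell$ dips $D_{m+1}$ and $\ell$ dips $D_{m+2}$. We can make the names distinct with $\ell=O(\log n)$. We encode $w$ by the **gadget**
$$X\ \ E\ \ P_*\ \ \langle w\rangle\ \ \triangleright_*\ \ X\ \ P_*\ \ F\ \ \overline X .$$
Here $E$ has one dip for each closer of $\langle w\rangle$, the string $F$ has one peak for each opener of $\langle w\rangle$, and $\overline X$ has one closer for each dip of $X$. In each case the sizes are the same and the order is reversed. Let $z$ be the concatenation of all these encodings.

**Lemma 4.3.** *The string $z$ has a matching if and only if some selection is balanced.*

**Proof.** Suppose some selection is balanced. We match each unselected gadget internally. Pair $\overline X$ with the first $X$, the closers of $\langle w\rangle$ with $E$, its openers with $F$, and $\triangleright_*$ with the second $P_*$. These pairs do not cross, because the closers of $\langle w\rangle$ precede its openers. In each selected gadget, pair $\overline X$ with the second $X$. Pair each remaining $\triangleright_*$ with the first $P_*$ of the next word in the selection. Finally, match the selected strings $\langle w\rangle$ by Lemma 4.2.

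Conversely, fix a matching. Call a gadget **active** if some token of $\overline X$ is paired into its second $X$. Such a pair encloses the second $P_*$ but no opener, so that peak is unusable.

We claim that in every inactive gadget, $\overline X$ is paired with that gadget's first $X$. A gadget with this property has its first token paired with its last, so it can be deleted without affecting the rest of the matching. Let $G$ be the leftmost counterexample, and delete the inactive gadgets before it.

The last token of $G$ is paired with a dip in the name of an earlier, active gadget $G'$. Call this pair $\pi$. The dip is not in the second name of $G'$, since $\pi$ would then enclose too few large dips for the final closers of $G'$. So it is in the first name of $G'$.

Consider the tokens $\triangleright_*$ and the usable tokens $P_*$ enclosed by $\pi$, starting from the $\triangleright_*$ of $G'$. They alternate as $\triangleright_*P_*\cdots\triangleright_*P_*$, ending with the second $P_*$ of $G$. Each of these openers needs its own later peak inside $\pi$, so each is paired with the next one. These pairs enclose every name strictly between the first name of $G'$ and the second name of $G$.

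Because $G$ is inactive, all of its final closers must then be paired with the first name of $G'$. Position by position, the sizes in the name of $G'$ are at least those in the name of $G$. The two names have the same total size, so they are equal. This contradiction proves the claim.

Now delete all inactive gadgets. The remaining tokens $\triangleright_*$ and usable tokens $P_*$ again alternate, so each $\triangleright_*$ is paired with the next usable $P_*$. These pairs enclose all other tokens outside the strings $\langle w\rangle$. Those strings are therefore matched among themselves, and Lemma 4.2 shows that the active gadgets define a balanced selection. ∎

The string $z$ has $O(n\log n)$ tokens, each of size at most $m+2$. Lemma 4.1 completes the reduction.

**Theorem 4.4.** *Fix a context-free language $L$. Given a word of length $n$, we can construct in $O(n\log n)$ time a two-row map with $O(n\log n)$ columns that is foldable if and only if the word belongs to $L$.*

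**Corollary 4.5.** *For every $c\ge1$, foldability of $2\times n$ maps can be decided in $n^{c+o(1)}$ time if and only if every context-free language can be recognized in $n^{c+o(1)}$ time.*

## 5 Certified Maps Fold

In this section we turn a certificate into a folded state. We first draw a ray diagram, then fold it at its rays, and finally stretch all columns to a common length.

### 5.1 Ray Diagrams

We use the following theorem on rectilinear drawings [17, 19]. Let $G$ be a connected plane graph with minimum degree at least $2$. Suppose its edges are assigned compass directions, so that the edges leaving each vertex have distinct directions in the correct cyclic order. Suppose also that the boundary of every bounded face, traversed with the face on the left, turns by a total of $2\pi$. Then $G$ has a planar drawing with the same embedding in which each edge is a segment with its assigned direction.

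Let $\Pi$ be a path with one horizontal **bar** for each column. Bar $i$ has the twist of $v_i$ and points in direction $(r+1)\pi$, where $r$ is the level of $v_i$. At a bend, consecutive bars share an endpoint, called a **mark**. At a cuff they are joined by a vertical **riser**, turning left for an up step and right for a down step.

The contour describes a clockwise tour around $\Pi$. Positions $i$ and $2n+1-i$ are the two sides of bar $i$. On level $r$ the tour heads in direction $(r+1)\pi$, so the roofs are the undersides of the bars. Enclose $\Pi$ in a rectangle, and call its bottom side the **ground**.

Discard links until each roof that is not free touches exactly one. Then add vertical **struts** of three kinds.

1. Join each roof to the floor it is linked to, or to the ground if it is free.
2. Consider a horizontal step between two roofs, from twist $h$ to twist $h'$. By Lemma 3.1, it is the only such step on its outline. If that outline belongs to a link, its total change in twist is zero, so it contains a step between floors from $h'$ to $h$. Join the two corresponding marks. Otherwise, Lemma 3.1 implies that the step lies on the free level and not in the last stretch. Join its mark to the ground.
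3. At the roof end of each down step, add a strut from that end of the bar, running parallel to the roof's strut of the first kind to the same floor or to the ground.

All strut endpoints not specified here are distinct interior points of bars or of the ground. The result is a plane graph, because the links do not cross or span free roofs.

To check the faces, observe that each strut that avoids the ground joins two points of the tour, of which the later is one level higher. For the second kind, this follows from Lemma 3.1. Taking the strut as a shortcut makes two left turns, and so changes the heading by $\pi$, just as the skipped part of the tour does. There are three types of bounded face.

- The face cut off by such a strut turns by $\pi$ along the tour and by $\pi$ along that strut.
- A face between consecutive ground struts turns by $0$ along the tour and has four more left turns.
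- The remaining face turns by $-2\pi$ along the tour and has eight more left turns.

Each total is $2\pi$, so the drawing exists. Perturb it so that distinct maximal vertical paths have distinct $x$-coordinates.

Below every mark, the struts of the second kind form a vertical segment that reaches the ground and meets $\Pi$ only in marks. A maximal such segment is a **ray**. All its marks have the same twist on the left, and the same twist on the right. The right twist minus the left twist is the **sign** of the ray. Its **owner** is the first bar above its top mark. We add an imaginary infinite bar above $\Pi$, so that every ray has an owner.

**Lemma 5.1.** *If every interior point of a bar $T$ has another bar below it, then the signs of the rays owned by $T$ sum to zero.*

**Proof.** Move along $T$ and record the twist of the first bar below. Just inside either end of $T$, this value equals the twist of $T$, because of the riser or strut that descends from that end. At a ray owned by $T$, the value changes by the sign of the ray. The visible bar changes otherwise only at the top of a riser or at an end of $\Pi$. There, the strut of the third kind shows that the bars visible on the two sides have equal twist. ∎

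### 5.2 Movies

A **frame** is a string of distinct letters, consisting of pairs $\{a_i,b_i\}$ that do not interleave. A **block** is the substring from a letter to its partner. A **birth** changes a frame in one of two ways.

- It wraps one new pair, or two immediately nested new pairs, around a single block or around the empty string. With two pairs, neighboring new letters are joined by arcs, forming a cuff.
- It inserts two adjacent blocks whose shapes are mirror images. Corresponding letters are joined by arcs, forming bends.

A **death** is the reverse of a birth. A **movie** is a sequence of frames related by births and deaths, which starts and ends with the empty frame. If time runs from left to right and frames are written from bottom to top, a movie depicts disjoint curves. Rotating part of this picture by $\pi$ reverses time and reverses each frame, but preserves left and right turns.

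Sweep a vertical line across $\Pi$ and its mirror image in the ground. Write $a_i$ for bar $i$ and $b_i$ for its mirror image. Then $b_i$ lies to the left of $a_i$ exactly when $v_i$ is a roof, and each cuff turns as (1) requires. We obtain a movie, except that at each ray the letters of one block are merely renamed. To correct a ray of sign $\sigma$, we must make the curves arriving from its left turn by $\sigma\pi$.

### 5.3 Removing Rays

We use analogues of the crimps and end folds of Arkin et al. [2]. Process the bars from lowest to highest, and correct the rays that each one owns. The **contents** of a bar $T$ are the letters between its two letters. We change only these contents, and only at times strictly inside the span of $T$. Every ray at such a time is owned by $T$ or by a lower bar, so the rays of higher bars are unaffected.

**Crimps.** Suppose the contents of $T$ are never empty. By Lemma 5.1, if any rays of $T$ remain, two consecutive ones have opposite signs. Let their times be $x_1<x_2$. Let $U$ be the contents just before $x_1$, and $W$ the contents just after $x_2$. Each is a single block.

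Rotate the contents during $(x_1,x_2)$ by $\pi$. Extend $U$ forward to $x_2$ on one side of the rotated part, and extend $W$ backward to $x_1$ on the other side. Put $U$ below if the first sign is positive, and above otherwise. The two renamings become a death at $x_2$ and a birth at $x_1$, with the required turns. The remaining signs still sum to zero, so we can repeat.

**End folds.** Suppose the contents of $T$ are empty at some time $x_0$. This case includes the imaginary bar. Let $x_1$ be the last remaining ray of $T$ before $x_0$. Rotate the contents during $(x_1,x_0)$ by $\pi$, and squeeze them into a short interval that ends at $x_1$. Place them beside the block that arrives at $x_1$, on the side dictated by the sign. The renaming becomes a death. Repeat, and treat the rays after $x_0$ symmetrically.

We now have a movie that depicts two paths $a$ and $b$, with all the turns prescribed by the map.

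### 5.4 Stretching

**Lemma 5.2.** *A map whose contour has a certificate is foldable.*

**Proof.** Suppose a death in our movie is immediately followed by a birth. Both can be viewed as insertions into the frame between them. Perform both insertions at once, with the following conventions. Insertions at the same place go side by side. Wrappings of the same block go one around the other. An insertion next to a wrapped block stays outside the wrapping.

Each wrapping still surrounds a single block or the empty string. Using the new frame, we can therefore perform the birth before the death, without changing any turn. After finitely many such exchanges, all births precede all deaths.

The frame after the last birth contains all $2n$ letters, and its spine creases do not interleave. No arc encloses an older letter when it is born, and arcs born together do not cross. So the arcs on the left do not interleave, and symmetrically neither do those on the right. Rotate the picture if necessary so that $a_1$ points right. This frame is a folded state of the map. ∎

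## 6 Folded Maps Are Certified

A folded state need not resemble a ray diagram. Several parts of the map may run side by side inside another part, and the map may spiral into its own open end. We remove these features from the outermost layer, decompose the walk along that layer, and recurse.

Two known techniques enter the proof. The first refines the graph that carries a simple curve until that graph no longer branches, as in the expansion algorithms of Cortese et al. [5] and of Chang, Erickson, and Xu [4]. The second is the tower of covering spaces of Papakyriakopoulos [16], which we use to perform the refinement.

### 6.1 Sleeves

A **flat surface** is a surface, possibly with boundary, with a continuous map to the plane that is a local homeomorphism on its interior. We pull back orientation, directions, and $x$-coordinates along this map. All our curves are polygonal and axis-parallel. By the Gauss–Bonnet theorem, the boundary of a disk in a flat surface, traversed with the disk on the left, turns by $2\pi$.

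A **cell** is a closed disk in a flat surface, bounded by a first **rung**, an $a$-**wall**, a last rung, and a $b$-wall. The rungs are vertical segments, and they are exactly the points of the cell with integer $x$-coordinate. The walls run from the first rung to the last and meet the rungs at right angles. Both walls therefore turn by the same multiple of $\pi$.

A **sleeve** is a linear (*open*) or cyclic (*closed*) sequence of cells in a flat surface. Consecutive cells are connected in one of two ways.

- At a **joint**, the last rung of one cell is the first rung of the next, with the same $a$-end. The cells lie on opposite sides of it.
- At a **cuff**, one of these two rungs lies in the interior of the other, and the cells lie on the same side of them. The two leftover **cuff segments** join $a$-end to $a$-end and $b$-end to $b$-end.

We impose two conditions. The walls and cuff segments must form disjoint simple curves $a$ and $b$. Any two cells must be nested or have disjoint interiors.

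We count a joint as one rung. The *walk of a sleeve* has one position for each rung. Its steps are given by (1), where $a$ and $b$ turn by $\alpha_i\pi$ and $\beta_i\pi$ between consecutive rungs. Cells give horizontal steps, and cuffs give vertical steps. We normalize levels so that a rung is a roof exactly when its cell lies to the left of $a$. For a closed sleeve, a *period* of the walk lists every rung once, and the **displacement** is the sum of all steps around the cycle.

**Lemma 6.1.** *If a map is foldable, then some closed sleeve has the contour of the map as its walk, with some positions repeated consecutively.*

The sleeve is the boundary of a thin neighborhood of the paper. Appendix A gives the details.

The two conditions on sleeves have the following immediate consequence.

> $(\ast)$ A joint and a rung that meet are nested. If a joint strictly contains a rung of a cell, then one of the joint's two cells strictly contains that cell. If a joint strictly contains the inner rung of a cuff, then it strictly contains the outer rung too.

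The last assertion holds because the ends of a joint cannot lie on a cuff segment. We call a rung **exposed** if no joint strictly contains it.

### 6.2 Unwrapping

Let $Q$ be an open sleeve. Call a cell *maximal* if no other cell contains it, and a joint *maximal* if no other joint contains it. The two cells at a maximal joint lie in two maximal cells. Let $\Delta(Q)$ be the flat surface obtained from disjoint copies of the maximal cells by gluing them along the maximal joints only. By $(\ast)$, we may regard $Q$ as a sleeve in the connected surface $\Delta(Q)$, with the same nested pairs of cells.

**Lemma 6.2.** *Every open sleeve with exposed end rungs has the same walk as an open sleeve $Q$ with exposed end rungs for which $\Delta(Q)$ is a disk.*

**Proof.** Among all open sleeves with this walk and with exposed end rungs, choose $Q$ with the fewest nested pairs of cells. Lift $Q$, one cell after another, to the universal cover of $\Delta(Q)$. The lift is a sleeve with the same walk. Every containment in the lift projects to a containment in $Q$, so its end rungs are exposed. By minimality, every nested pair remains nested.

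Thus every lifted cell lies in the lift of its maximal cell. The lifts of the two maximal cells at any maximal joint consequently agree along that joint. Together, these lifts define a continuous section of the universal cover, so $\Delta(Q)$ is simply connected. It is a compact surface with nonempty boundary, and hence a disk. ∎

### 6.3 The Boundary of the Disk

Fix $Q$ as in Lemma 6.2, and write $\Delta=\Delta(Q)$. A **port** is a rung of a maximal cell $M$. To each port we associate the exposed rungs that lie in it and belong to cells contained in $M$. Any two rungs in this family are nested or disjoint.

By $(\ast)$, a minimal member of the family either is a maximal joint, or is not a joint and contains no other rung. We call a rung of the latter kind **empty**. An empty rung lies on $\partial\Delta$ and meets $a\cup b$ only at its ends.

**Lemma 6.3.** *The family at each port is totally ordered by inclusion, and there are exactly two empty rungs. They separate the rest of $\partial\Delta$ into an arc that avoids $b$ and an arc that avoids $a$.*

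**Proof.** Label each point of $\partial\Delta\cap(a\cup b)$ by its curve. Because $a$ and $b$ are disjoint paths in a disk, the label changes at most twice around $\partial\Delta$. It changes across every empty rung, so there are at most two empty rungs.

Suppose there are $k$ maximal cells. Since $\Delta$ is a disk, there are $k-1$ maximal joints, and each lies in two ports. So the families at the $2k$ ports have at most $2(k-1)+2$ minimal members in total. Each family has at least one. Hence each has exactly one, and there are exactly two empty rungs. ∎

Consider two consecutive rungs in one of these families. Their difference consists of two segments of $\partial\Delta$. By Lemma 6.3, one joins their $a$-ends and the other joins their $b$-ends. Either both are cuff segments, or the interiors of both avoid $a\cup b$. In the second case, we call the segment between the $a$-ends a **gap**.

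Thus $\partial\Delta$ is divided into **pieces** of four kinds: $a$-walls of maximal cells, cuff segments of $a$, gaps, and one **detour**. The detour consists of the two empty rungs and the arc between them that avoids $a$.

Call a walk a **pocket** of size $k$ if it is a period of a closed sleeve with $k$ cells and displacement $(0,2)$. Call a walk a **tunnel** if it starts on an even level $r$ and becomes a pocket after we append some positions on level $r+1$.

**Lemma 6.4.** *Let $Q$ be an open sleeve with $k$ cells and exposed end rungs, and suppose $e\in\{0,1,2\}$ of its end rungs are roofs. Then its walk has a family of subwalks, disjoint except for endpoints, that contain every roof, and one of the following holds.*

*(a) The rise of $Q$ is $e$, and each subwalk is a pocket of size at most $k$.*

*(b) The rise of $Q$ is $e-2$, one subwalk is a tunnel, and the others are pockets.*

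**Proof.** By Lemma 6.2, we may assume that $\Delta$ is a disk. The first and last points $p$ and $q$ of $a$ lie on $\partial\Delta$. Let $\Lambda$ be the boundary arc from $p$ to $q$ that has $\Delta$ on its right.

The points of $a\cap\Lambda$ occur in the same order along both curves. Otherwise, an initial part and a disjoint final part of $a$ would have interleaved endpoints on $\partial\Delta$. So each piece of $\Lambda$ leads from the $a$-end of a rung $\rho$ to the $a$-end of a later rung $\rho'$. We call these rungs **stops**. If the piece is a wall, its cell is on the right, so both stops are floors. If the piece is a cuff segment, then $a$ turns right there, so the walk steps down.

Suppose the piece is a gap or the detour. Together with the part of $a$ from $\rho$ to $\rho'$, it bounds a disk $\Omega$ on the left of $a$. The rest of $a$ avoids the interior of $\Omega$, because it must reach $p$ and $q$. At the $a$-end of $\rho$, rotate from the piece into $\Delta$. The first edge of $a$ that we meet, after a right angle, is the wall of the cell at $\rho$. This wall cannot enter the interior of $\Omega$, so it lies on $\partial\Omega$. The same holds at $\rho'$. Hence the subsleeve from $\rho$ to $\rho'$ begins and ends with these two cells, and $\Omega$ has right angles at both ends of the piece.

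*Gaps.* At a gap, Gauss–Bonnet shows that $a$ turns by $\pi$ from $\rho$ to $\rho'$. The corresponding part of $b$, together with the segment between the $b$-ends, likewise bounds a disk with two right angles. That disk lies on the right of $b$, so $b$ turns by $-\pi$. The subwalk therefore has displacement $(0,1)$. The two segments close the subsleeve with a new cuff, which is an up step, so the subwalk is a pocket of size at most $k$. The corner of $\Omega$ at the outer rung lies inside that rung's cell, while the corner at the inner rung lies outside its cell. So the outer rung is a roof and the inner rung is a floor.

*Counting.* Both ends of the detour are roofs, by the same observation about corners. A stop that is a joint is a floor, because each piece at it is a wall, or a gap of which it is the inner rung. So every roof stop, other than an end rung of $Q$, belongs to a cuff, and one of its two pieces is the segment of that cuff. Its other piece must be a gap or the detour. At an end rung that is a roof, the single piece is a gap or the detour.

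Suppose $\Lambda$ has $c$ cuff segments, $g$ gaps, and $d\in\{0,1\}$ detours. Counting the roof stops in two ways gives
$$c+e=g+2d.\tag{2}$$
Moreover, every roof of $Q$ lies in the subwalk of a gap or of the detour. If $d=0$, the rise of $Q$ is $g-c=e$, and (a) holds.

*The detour.* Suppose $d=1$, and let $\tau$ be the subwalk of the detour. Reflecting the plane exchanges roofs with floors, negates the rise, and replaces $\Lambda$ by the other boundary arc, which has no detour. By the previous case, the rise of $Q$ is $-(2-e)$. Equation (2) gives $g-c=e-2$, so $\tau$ has rise $0$.

Draw two curves in $\Omega$ parallel to $a$, at small distances $\delta$ and $2\delta$, from the empty rung $\rho'$ back to the empty rung $\rho$. Cut the strip between them into cells at integer $x$-coordinates, with the nearer curve as the $a$-wall. The interior of a new cell avoids all old walls and rungs, so it is either inside or disjoint from each old cell.

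Because $\rho$ and $\rho'$ are empty, we can attach the strip to the subsleeve by a cuff at each end. Both cuffs are up steps, so the resulting closed sleeve has rise $2$. Its curve $a$ bounds a thin disk on its left, and so turns by $2\pi$. By (1), that turning is $\pi$ times the sum of the two coordinates of the displacement. The displacement is therefore $(0,2)$. Hence $\tau$ is a tunnel, and (b) holds. ∎

### 6.4 Removing a Cell

Let $C$ be a closed sleeve with nonzero rise, and let $Y$ be a maximal cell. Deleting $Y$ leaves an open sleeve $Q$. Its end rungs are exposed, since otherwise $(\ast)$ would give a cell that strictly contains $Y$. Let $e$ be the number of these end rungs that are roofs.

The cell $Y$ is the outer cell of every cuff incident to it. If its rungs are roofs, there are $2-e$ such cuffs, and each is an up step. If its rungs are floors, there are $e$ such cuffs, and each is a down step. Lemma 6.4 thus gives the following values for the rise of $C$.

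| | Case (a) | Case (b) |
|---|:-:|:-:|
| The rungs of $Y$ are roofs | $2$ | $0$ |
| The rungs of $Y$ are floors | $0$ | $-2$ |

**Lemma 6.5.** *Every pocket has a cover.*

**Proof.** Let $C$ be a closed sleeve with displacement $(0,2)$. It suffices to cover one of its periods. Indeed, moving the first position of a period to the end raises it by two levels, so its links remain links, and no crossings arise.

We use induction on the number of cells. Choose $Y$ and $Q$ as above, and take the period that runs from the last rung of $Y$, through $Q$, to the first rung of $Y$. By the table, case (a) holds and the rungs of $Y$ are roofs. The smaller pockets of Lemma 6.4 have covers by induction, and together these covers touch every roof of $Q$. Any rung of $Y$ that is not a rung of $Q$ is attached to $Q$ by an up step, which we add as a link. ∎

**Lemma 6.6.** *The contour of every foldable map has a certificate.*

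**Proof.** Let $C$ be the closed sleeve of Lemma 6.1. Its rise is $-2$. By the table, case (b) holds and the rungs of $Y$ are floors. So every roof of a period lies in one of the pockets or in the tunnel $\tau$. Cover the pockets by Lemma 6.5.

Extend $\tau$ to a pocket, and cover that pocket too. Declare free the first position of $\tau$, and every roof that is linked to an appended position. These roofs lie on one level, and no link within $\tau$ spans any of them. Delete the appended positions, and all links that touch them or touch a free roof. Every other roof still touches a link.

Finally, repeat this structure periodically, and merge the repeated copies of each contour position. A position is free if one of its copies is free, and in that case we delete its links. Merging creates no crossings, and no remaining link spans a free roof. The result is a certificate. ∎

Lemmas 5.2 and 6.6 together prove Theorem 2.1.

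# Appendix

## A Proof of Lemma 6.1

### A.1 Doubling

Start with the cross-section of a folded state, and replace each of the paths $a$ and $b$ by the boundary of a thin neighborhood. This is the doubling that Chang, Erickson, and Xu [4] apply to polygonal chains. Traverse the first boundary clockwise and the second counterclockwise, each beginning with its forward copy of column $1$.

Each column now has a wide copy and a narrow copy, and the $2n$ intervals are still pairwise nested or disjoint. The forward pass repeats the original turns, and the backward pass undoes them. At each end of the map, the new curve $a$ turns right and the new curve $b$ turns left, which is a down step. The forward copy of $b_1$ is on the same side of $a$ as before. So the walk of the doubled drawing is the contour.

### A.2 Cutting into Cells

The **depth** of an arc is the number of cuff arcs on the same side of the drawing whose height intervals strictly contain its own. The two arcs of a junction have equal depth. To see this, note that the arcs of any other cuff cover exactly the difference of two nested column intervals. Any other column has both ends in that difference, or neither.

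Let $N=2n+1$, and let $\delta>0$ be small. Redraw each cuff arc of depth $\lambda$ at distance $N-\lambda$ from the $y$-axis. Redraw each bend arc of depth $\lambda$ and length $\ell$ at distance $N-\lambda+\delta\ell$. An arc nested in a cuff arc has larger depth. An arc nested in a bend arc has at least the same depth and is shorter. In both cases the inner arc is closer to the axis, so the curves remain simple and disjoint.

Cut the band between the two segments of each column at all integer $x$-coordinates. The cells are the resulting rectangles, together with the U-shaped region between the two arcs of each bend. Consecutive cells meet in joints and cuffs, and the rectangles only repeat positions of the walk.

It remains to check nesting. If the interiors of two cells meet, the cells lie in the same vertical slab of unit width. Their walls are disjoint, so a rung of one meets a rung of the other. These rungs are column intervals, so they are nested. Both walls of the cell with the smaller rung start inside the other cell, and they cannot leave it. Their far ends lie on a single rung of that cell, again because column intervals do not cross. The first cell therefore lies inside the second. ∎

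## B Open Problems

### B.1 The Logarithmic Factor

The factor $\log n$ in Theorem 4.4 comes only from the names of the gadgets. Can it be removed? A reduction of linear size would make the two problems equivalent up to constant factors.

### B.2 Unlabeled Creases

Our algorithm needs the label of every crease. If some labels are missing, they must be chosen consistently on the forward and backward passes of the contour, and the automaton of Section 3 cannot enforce this. We do not know the complexity of that variant.

### B.3 More Rows

Our results say nothing about the exact complexity of maps with three or more rows. The proof of Lemma 6.3 depends on the cross-section having exactly two curves.
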